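\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\UT}{UT}

\newtheorem{Thm}{Theorem}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{defn}[Thm]{Definition}
\newtheorem*{span-thm}{Spanner Theorem}
\newtheorem*{net-thm}{Net Theorem}
\newtheorem*{bdd-thm}{Bounded Difference Theorem}
\theoremstyle{definition}
\newtheorem{remark}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}

\begin{document}

\title{Optimal additive spanners in nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An additive $L$-spanner of a graph is a spanning subgraph in which no distance grows by more than $L$. We show that in every Cayley graph of a virtually class-two nilpotent group of growth degree $D\ge 2$, the infimal mean degree of an invariant random additive $L$-spanner is $2+\Theta(L^{-D})$. This answers a question of Benjamini.

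The same rate holds in any nilpotency class if the generators have abelian normal closures, as do the elementary matrices in the unitriangular group $\UT_n(\Z)$. In that setting we also prove that the word metric is at bounded distance from a left-invariant metric on the ambient Lie group, and that balls have volume $Vr^D+O(r^{D-1})$.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we will determine how many edges of a nilpotent Cayley graph must be kept if no distance is to change by more than an additive constant. Let $X$ be an infinite, connected, locally finite, vertex-transitive graph, with base vertex $o$ and path metric $d$. A spanning subgraph $H$ is an {\em additive $L$-spanner} if $d_H(x,x')\le d(x,x')+L$ for all vertices $x,x'$. Following Benjamini \cite{benjamini}, we study the optimal excess
$$s_X(L)=\inf_H\ \bigl(\E\deg_H(o)-2\bigr),$$
where $H$ ranges over random additive $L$-spanners whose law is invariant under $\Aut(X)$. For Cayley graphs one could ask only for invariance under translations. Our bounds hold with either convention.

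The excess is known to have order $L^{-D}$ for groups that are virtually $\Z^D$ with $D\ge2$, and order $L^{-4}$ for the standard Cayley graph of the Heisenberg group. Benjamini asks whether it has order $L^{-D}$ for all virtually class-two nilpotent groups of growth degree $D>1$ \cite[\S10]{benjamini}. Our main result, Theorem~\ref{spanner}, answers this affirmatively for every generating set. It also covers groups of arbitrarily high class.

\begin{span-thm}
Suppose that $X$ is either
\begin{enumerate}
\item[(i)] a vertex-transitive graph quasi-isometric to a finitely generated nilpotent group of class at most two, or
\item[(ii)] the Cayley graph of a group with respect to a finite generating set each of whose elements has abelian normal closure.
\end{enumerate}
If $X$ has growth degree $D\ge2$, then $s_X(L)\asymp L^{-D}$ for $L\ge1$.
\end{span-thm}

The groups in (ii) are nilpotent, by Fitting's theorem. They include the unitriangular groups $\UT_n(\Z)$ with elementary generators, which have class $n-1$. Case (i) includes every vertex-transitive graph with $2\le D\le6$.

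To achieve this rate, a spanner can branch only a bounded number of times, on average, in a ball of radius $L$. It must nevertheless serve trips of every length. The difficulty is that nearby parallel lines in a nilpotent group drift apart, so we cannot simply move a long geodesic segment onto the closest line that has been kept. Instead we will divide the trip among several lines whose drifts cancel. Section~\ref{polygons} supplies the two convexity arguments that make this possible. Section~\ref{nets} uses them to prove Theorem~\ref{net}, which is summarized here.

\begin{net-thm}
For each $L$ there is an $O(L)$-dense set of vertices, with $O(1)$ points in each ball of radius $L$, such that any two of its points $y,y'$ are joined within the set by a chain with steps of length $O(L)$ and total length $d(y,y')+O(L)$.
\end{net-thm}

In Section~\ref{spanners} we turn these nets into spanners and prove the matching lower bound, which holds on every vertex-transitive graph of polynomial growth of degree at least two.

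Finally, the construction has content even when $L=1$. In Section~\ref{volume} we use it to compare word metrics with a continuous model, the Stoll metric, which is defined in \S\ref{letters}. The following is Theorem~\ref{bdd}.

\begin{bdd-thm}
If a torsion-free group is generated by finitely many elements with abelian normal closures, then the word metric for these generators differs from the Stoll metric by a bounded amount, and its balls have cardinality $Vr^D+O(r^{D-1})$ for some $V>0$.
\end{bdd-thm}

\subsection{Nilpotent groups and transitive graphs}\label{background}

We recall some standard facts; see \cite{breuillard,cg}. A finitely generated torsion-free nilpotent group $N$ is a uniform lattice in a simply connected nilpotent Lie group $G$, and the exponential map $\g\to G$ is a bijection. We write $a^t=\exp(t\log a)$ for real $t$. The lattice is Zariski dense. The rational span of $\log N$ is a rational form of $\g$, and each of its vectors has a positive integer multiple in $\log N$. The terms $\g=\g^{(1)}\supset\g^{(2)}\supset\cdots$ of the lower central series are rational subspaces.

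A basis $e_1,\dots,e_h$ of $\g$ is {\em adapted}, with weights $\nu_i$, if for each $j$ the vectors with $\nu_i\ge j$ span $\g^{(j)}$. Given such a basis, put
$$\Bigl\|\exp\sum x_ie_i\Bigr\|=\max_i|x_i|^{1/\nu_i},\qquad D=\sum_i\nu_i .$$

\begin{Thm}[Bass \cite{bass}, Guivarc'h \cite{guivarch}]\label{guiv}
Word balls of radius $r\ge1$ in $N$ have cardinality $\asymp r^D$. For any left-invariant Riemannian distance $d_G$ on $G$, we have $1+d_G(1,g)\asymp1+\|g\|$.
\end{Thm}

Transitive graphs are brought into this setting by the next theorem; see also \cite[Thm.~2.1]{tt}.

\begin{Thm}[Trofimov \cite{trofimov}, Woess \cite{woess}]\label{trof}
Let $X$ be a connected, locally finite, vertex-transitive graph of polynomial growth. Then $\Aut(X)$ has a normal subgroup $K$ with finite orbits such that the group induced by $\Aut(X)$ on the quotient graph $X/K$ is finitely generated and virtually nilpotent, with finite vertex stabilizers.
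\end{Thm}

We may take $K$ to be the whole kernel of the action on $X/K$, so that $K$ is compact. A torsion-free nilpotent subgroup $N$ of finite index in $\Aut(X)/K$ then acts freely on the vertices of $X/K$, with finitely many orbits. The fibers of $X\to X/K$ have bounded diameter, and a path in $X/K$ can be lifted starting from any point over its initial vertex. In particular $X$ is quasi-isometric to $N$.

We write $B(x,r)$ for closed balls, and $\beta(r)=|B(o,r)|$. Polynomial growth implies that
\begin{equation}\label{folner}
\liminf_{r\to\infty}\beta(r+b)/\beta(r)=1\qquad\text{for each fixed }b\ge0.
\end{equation}
Implied constants may depend on the graph and the group action, but never on $L$.

\subsection{Relationship to earlier work}

Benjamini's note \cite{benjamini} describes the known results on $s_X$, including the two cases of the optimal rate quoted above. For a general virtually class-two group it gives $s_X(L)\to0$. That construction moves each of boundedly many segments onto a reserved line by a central translation. We borrow from the note the scheme of reserved lines with trees attached, and the cycle count used there for the lower bound in $\Z^2$. The new ingredient is the use of noncentral translations, which lets us thin out the lines in all directions.

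Stoll 1998 \cite{stoll} proved that in class two, every element has a shortest spelling by real powers of the generators that uses a bounded number of powers. He deduced bounded difference and the error term $O(r^{D-1})$ in that class. Our Lemma~\ref{polygon} is an adaptation of his lemma. Bodart \cite{bodart} applied Stoll's work to virtually nilpotent groups by decomposing paths into cycles of a finite quotient graph, as we do in Lemma~\ref{spelling}.

Pansu 1983 \cite{pansu83} showed that every word metric on a nilpotent group is asymptotic to a Carnot--Carath\'eodory metric, and Krat \cite{krat} showed that the difference is bounded in the Heisenberg group. Breuillard and Le Donne \cite{bld} conjectured bounded difference from the Stoll metric in all classes, and recorded the error term $O(r^{D-1})$ as a folklore conjecture. Bodart \cite{bodart} showed that the former can fail in class three, so some hypothesis is needed in Theorem~\ref{bdd}.

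Finally, the use of consistently chosen shortest paths to limit branching, in Proposition~\ref{upper}, comes from the work of Coppersmith and Elkin \cite{ce} on distance preservers.

\section{Polygonal paths}\label{polygons}

\subsection{Letters and the Stoll metric}\label{letters}

In this section and the next, $N$ is a nontrivial finitely generated torsion-free nilpotent group of class $c$. It acts by automorphisms on a connected, locally finite graph $X$, freely on the vertices and with $m<\infty$ vertex orbits.

\begin{defn}
An element $a\in N\setminus\{1\}$ is a {\em letter} if $d(u,au)\le m$ for some $u\in B(o,m-1)$. Its {\em weight} $w(a)$ is the least value of $d(u,au)$ on that ball, and $u_a$ denotes a vertex where this value is attained. The action is {\em ruled} if every letter has abelian normal closure in $N$.
\end{defn}

The set $A$ of letters is finite and symmetric, and $w(a^{-1})=w(a)\ge1$. If $X$ is a Cayley graph of $N$, then $m=1$, the letters are the generators, and all weights equal $1$.

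\begin{example}\label{examples}
If $c\le2$, then every action is ruled, since the normal closure of $a$ lies in the abelian group $\langle a,[N,N]\rangle$.

In $\UT_n(\Z)$, fix $i<j$ and consider the matrices whose nonzero off-diagonal entries lie in rows $\le i$ and columns $\ge j$. They form an abelian normal subgroup containing the $(i,j)$ elementary matrix. So any generating set of elementary matrices gives a ruled action. Here $D=\sum_k k(n-k)=(n^3-n)/6$.
\end{example}

\begin{lemma}[Spelling by letters]\label{spelling}
Every $n\in N$ is a product of letters of total weight at most $d(o,no)$.
\end{lemma}

\begin{proof}
We induct on $k=d(o,no)$, the case $k=0$ being trivial. Let $x_0,\dots,x_k$ be a geodesic from $o$ to $no$. There are indices $i<j\le\min(k,m)$ with $x_j=ax_i$ for some $a\in N$: take $i=0$ and $j=k$ if $k\le m$, and use the pigeonhole principle otherwise. Then $a$ is a letter with $w(a)\le j-i$. The path
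$$x_0,\dots,x_i,\ a^{-1}x_{j+1},\dots,a^{-1}x_k$$
joins $o$ to $a^{-1}no$ and has length $k-(j-i)$. Apply the inductive hypothesis to $a^{-1}n$.
\end{proof}

A {\em real word} is an expression $a_1^{t_1}\cdots a_k^{t_k}$ with $a_i\in A$ and real $t_i\ge0$. It has $k$ {\em syllables}, its weight is $\sum t_iw(a_i)$, and it represents an element of $G$. By Lemma~\ref{spelling} the letters generate $N$. Their logarithms therefore span $\g/\g^{(2)}$ and generate $\g$, so every element of $G$ is represented by a real word. The {\em Stoll metric} is the left-invariant metric
$$\rho(g,g')=\inf\{\text{weight of a real word representing }g^{-1}g'\}.$$

From now on we assume that the action is ruled. For a letter $a$, let $I_a$ be the span of the vectors $\Ad_n(\log a)$, $n\in N$. These vectors commute, and their span is $\Ad(G)$-invariant by Zariski density. Thus $I_a$ is a rational abelian ideal. Put $\partial_a=\ad(\log a)$. This operator maps $\g$ into $I_a$ and kills $I_a$, so
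\begin{equation}\label{affine}
\Ad_{a^t}=1+t\,\partial_a\qquad(t\in\R).
\end{equation}

\begin{lemma}[Boundedly many sides]\label{polygon}
Let $M=|A|(\dim G+1)$. Every $g\in G$ is represented by a real word of weight $\rho(1,g)$ with at most $M$ syllables.
\end{lemma}

\begin{proof}
Take a real word for $g$ and a letter $a$, and single out the syllables in $a$. With $v_i=\Ad_{g_0\cdots g_{i-1}}(\log a)\in I_a$, we have
$$g=g_0\,a^{t_1}g_1\cdots a^{t_k}g_k=\exp\Bigl(\sum t_iv_i\Bigr)\,g_0g_1\cdots g_k .$$
Apply Carath\'eodory's theorem for cones to the vectors $(v_i,1)\in\g\times\R$. It replaces the $t_i$ by nonnegative numbers, at most $\dim G+1$ of them nonzero, without changing $\sum t_iv_i$ or $\sum t_i$. The element and the weight are unchanged, and so are the syllables in the other letters. After doing this for each letter, we have at most $M$ syllables. The infimum defining $\rho$ is now attained, by compactness.
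\end{proof}

We record the coarse geometry of $\rho$. Clearly $d_G=O(\rho)$. By Lemma~\ref{polygon} the closed $\rho$-balls about $1$ are compact, and they exhaust $G$. By Baire's theorem one of them has interior, so $\rho$ is bounded on compact sets. Cutting a Riemannian geodesic into unit pieces gives $\rho=O(d_G+1)$. It follows that $N$ is $O(1)$-dense in $(G,\rho)$. Using Theorem~\ref{guiv}, Lemma~\ref{spelling} and the Milnor--\v{S}varc lemma, we also obtain
\begin{equation}\label{coarse}
1+\rho(1,g)\asymp1+\|g\|,\qquad
\rho(n,n')\le d(no,n'o)=O\bigl(\rho(n,n')+1\bigr)
\end{equation}
for $g\in G$ and $n,n'\in N$.

\subsection{Interpolation}

The curve $t\mapsto ga^t$ is the orbit of $g$ under left multiplication by $\exp(t\Ad_g\log a)$. So the next lemma expresses the direction of any line as an average of the directions of nearby lines through a prescribed net.

\begin{lemma}[Interpolation]\label{interp}
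For each $\kappa>0$ there is a constant $C$ with the following property. Let $L\ge1$, and suppose that every point of $G$ is within $\rho$-distance $\kappa L$ of a point of $Y\subset G$. Then for every $g\in G$, the operator $\Ad_g$ is a convex combination of at most $C$ operators $\Ad_y$ with $y\in Y$ and $\rho(g,y)\le CL$.
\end{lemma}

\begin{proof}
Replacing $Y$ by $g^{-1}Y$, we may assume that $g=1$. Let $T=\lambda L$, where $\lambda$ is a large constant to be chosen. Define
$$F=\{a_1^T\cdots a_k^T\},\qquad
W=\text{convex hull of }\{T^k\partial_{a_1}\cdots\partial_{a_k}\}\subset\End(\g),$$
where in both cases $1\le k\le c$ and $a_i\in A$. Since $\partial_{a^{-1}}=-\partial_a$, the set $W$ is symmetric about $0$.

Fix $a_1,\dots,a_k$, and choose signs $\epsilon_1,\dots,\epsilon_k$ uniformly at random, subject to their product being $+1$. The product of any proper nonempty subset of the signs has mean zero. By \eqref{affine},
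$$\E\,\Ad\bigl(a_1^{\epsilon_1T}\cdots a_k^{\epsilon_kT}\bigr)
=\E\prod_i(1+\epsilon_iT\partial_{a_i})=1+T^k\partial_{a_1}\cdots\partial_{a_k}.$$
Hence the convex hull of $\{\Ad_f-1:f\in F\}$ contains $W$.

Next we move $F$ onto the net. For each $f\in F$ choose $y_f=fe_f\in Y$ with $\rho(1,e_f)\le\kappa L$, and write $e_f$ as a real word of weight at most $\kappa L$. Use \eqref{affine} to expand
$$\Ad_{y_f}-\Ad_f=\Ad_f(\Ad_{e_f}-1)$$
into monomials in the $\partial_a$. Monomials of degree greater than $c$ vanish. Those with $i$ factors from $f$ and $j\ge1$ factors from $e_f$ have nonnegative coefficients, whose sum is at most
$$(cT)^i(\kappa L)^j=c^i(\kappa/\lambda)^j\,T^{i+j}.$$
Thus $\Ad_{y_f}-\Ad_f\in\frac12W$ once $\lambda$ is large enough in terms of $c$ and $\kappa$.

For every linear functional $\phi$ on $\End(\g)$, it follows that
$$\max_{f\in F}\phi(\Ad_{y_f}-1)\ \ge\ \max_W\phi-\tfrac12\max_W\phi\ \ge\ 0 .$$
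So no hyperplane strictly separates $1$ from the finite set $\{\Ad_{y_f}\}$, and $1$ lies in its convex hull. The size of $F$ is bounded, and $\rho(1,y_f)=O(L)$.
\end{proof}

\section{Nets of lines}\label{nets}

\subsection{Lines and stations}

Fix an integer $L\ge1$. Let $A_1$ be the set of letters that do not lie in $[G,G]$. It is nonempty because the letters generate $N$. For each $a\in A_1$ we will select a sparse family of lines in the direction $a$, with marked points $L$ steps apart. Write $J_a=\exp I_a$, an abelian normal subgroup of $G$.

\begin{lemma}[Sparse families of lines]\label{lines}
For each $a\in A_1$ there is a set $Y_a\subset N$ such that
\begin{enumerate}
\item $Y_a\,a^L=Y_a$;
\item every $x\in Y_aJ_a$ is within $\rho$-distance $O(L)$ of a point of $Y_a\cap xJ_a$;
\item every point of $G$ is within $\rho$-distance $O(L)$ of a point of $Y_a$;
\item every ball of radius $L$ in $X$ contains $O(1)$ of the vertices $yu_a$, $y\in Y_a$.
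\end{enumerate}
\end{lemma}

\begin{proof}
Independently of $L$, choose a basis $e_1,\dots,e_k$ of $I_a$ that lies in $\log N$ and is adapted to the rational filtration $I_a\cap\g^{(j)}$. Since $a\notin[G,G]$, we can take $e_1=\log a$, with weight $\nu_1=1$. Extend this to an adapted basis of $\g$. Because $I_a$ is abelian,
$$\Lambda=\Bigl\{\exp\sum_{i\le k}m_iL^{\nu_i}e_i\ :\ m_i\in\Z\Bigr\}$$
is a subgroup of $N\cap J_a$, and it contains $a^L$. By \eqref{coarse}, it is $O(L)$-dense in $J_a$, and only $O(1)$ of its elements have $\rho$-length $O(L)$.

Let $Z\subset N$ be maximal subject to the condition that the cosets $zJ_a$, $z\in Z$, are pairwise at $\rho$-distance greater than $L$. Set $Y_a=Z\Lambda$. Properties (1) and (2) are immediate. As $J_a$ is normal, the distance between two of its cosets can be measured from any point of either one. So by maximality each $n\in N$ is within $O(L)$ of $ZJ_a$, and (3) follows from (2).

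For (4), consider those $y\in Y_a$ for which $yu_a$ lies in a given ball of radius $L$. The vertices $yo$ lie in a ball of radius $L+m$. If $y$ and $y'$ belong to different cosets of $J_a$, then $d(yo,y'o)\ge\rho(y,y')>L$. Balls of radius $r$ in $X$ have size $\asymp(1+r)^D$, so a packing argument shows that only $O(1)$ cosets occur. If $y$ and $y'$ belong to the same coset, then $y^{-1}y'$ is an element of $\Lambda$ of length $O(L)$. Each coset therefore contributes $O(1)$ points.
\end{proof}

The {\em stations} are the vertices in
$$Y=\{yu_a\ :\ a\in A_1,\ y\in Y_a\}.$$
For each $g\in G$, fix a station $\sigma(g)=yu_a$ with $\rho(g,y)=O(L)$. By \eqref{coarse}, there is a constant $R\ge m$, independent of $L$, such that
$$d(\sigma(g),\sigma(g'))\le RL\ \text{ if }\rho(g,g')\le L,\qquad
d(\sigma(y),yu_a)\le RL\ \text{ if }y\in Y_a .$$
A {\em chain} is a finite sequence of stations in which consecutive terms are at distance at most $RL$. Its length is the sum of these distances. Let $\tau(g,g')$ be the least length of a chain from $\sigma(g)$ to $\sigma(g')$. This is a pseudometric on $G$.

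There are two basic ways to travel. First, a real word of weight $p$ can be cut into at most $p/L+1$ pieces of weight at most $L$. This gives the crude bound
\begin{equation}\label{walk}
\tau(g,g')\le R\,\rho(g,g')+RL .
\end{equation}
Second, for $y\in Y_a$ the consecutive stations $ya^{iL}u_a$ are at distance $d(u_a,a^Lu_a)\le Lw(a)$ from each other. Hence
\begin{equation}\label{ride}
\tau(y,ya^n)\le n\,w(a)+2RL\qquad(y\in Y_a,\ \ n=0,L,2L,\dots).
\end{equation}

\subsection{Following a segment}

\begin{example}
In the Heisenberg group, a path is determined by its shadow in the plane, and its endpoint records the area under the shadow. Suppose that we want to follow an eastward segment of length $t$ at height $pL$, where $0<p<1$, but have kept eastward lines only at heights $0$ and $L$. Using either height alone produces an area error of order $Lt$. If we travel $(1-p)t$ at height $0$ and then $pt$ at height $L$, the area is exactly right, and the extra length is $O(L)$.
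\end{example}

Lemma~\ref{interp} lets us do the same thing in general.

\begin{lemma}[Transfer Lemma]\label{transfer}
For every letter $a$, every $g\in G$ and every $t\ge0$,
$$\tau(g,ga^t)\le t\,w(a)+O(L).$$
\end{lemma}

\begin{proof}
If $a\in[G,G]$, then $\rho(1,a^t)=O(\sqrt t+1)$ by \eqref{coarse}. So \eqref{walk} gives $\tau(g,ga^t)=O(\sqrt t+L)$, which is at most $t+O(L)$.

Now let $a\in A_1$ and $\alpha=\log a$. By Lemmas~\ref{interp} and~\ref{lines}(3), there are $k=O(1)$ points $y_j\in Y_a$ with $\rho(g,y_j)=O(L)$, and numbers $p_j\ge0$ with sum $1$, such that
$$\Ad_g\alpha=\sum_{j=1}^kp_j\Ad_{y_j}\alpha .$$
Define
$$\xi_j=t\sum_{i\le j}p_i\Ad_{y_i}\alpha\in I_a,\qquad
x_j=\exp(\xi_{j-1})\,y_j,\qquad x_j'=\exp(\xi_j)\,y_j .$$
Since $I_a$ is abelian, $x_j'=x_ja^{p_jt}$. Also $\xi_0=0$ and $ga^t=\exp(\xi_k)\,g$. By left invariance,
$$\rho(g,x_1)=\rho(g,y_1),\quad
\rho(x_j',x_{j+1})=\rho(y_j,y_{j+1}),\quad
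\rho(x_k',ga^t)=\rho(y_k,g).$$
All of these are $O(L)$, so by \eqref{walk} the corresponding values of $\tau$ are $O(L)$.

It remains to travel from $x_j$ to $x_j'$. We have $x_j\in y_jJ_a$, so Lemma~\ref{lines}(2) gives $b_j\in J_a$ with $\rho(1,b_j)=O(L)$ and $x_jb_j\in Y_a$. Let $n_j=L\lfloor p_jt/L\rfloor$. Because $b_j$ commutes with all real powers of $a$,
$$x_jb_j\,a^{n_j}=x_j'\,a^{\,n_j-p_jt}\,b_j ,$$
and this point is within $O(L)$ of $x_j'$. By \eqref{walk} and \eqref{ride}, we get $\tau(x_j,x_j')\le p_jt\,w(a)+O(L)$. Summing over the boundedly many $j$ proves the lemma.
\end{proof}

By Lemma~\ref{polygon}, any two points of $G$ are joined by a $\rho$-geodesic with at most $M$ sides. Applying the Transfer Lemma to each side gives
\begin{equation}\label{main}
\tau(g,g')\le\rho(g,g')+O(L)\qquad(g,g'\in G).
\end{equation}

\begin{Thm}[Net Theorem]\label{net}
Suppose that $X$ carries a ruled action, or that $X$ is an infinite graph of type {\rm(i)} or {\rm(ii)} in the Spanner Theorem. Then there is an integer $R$ such that for every integer $L\ge1$, some set $Y$ of vertices has the following properties.
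\begin{enumerate}
\item[(a)] Every vertex is within $RL$ of $Y$.
\item[(b)] Every ball of radius $L$ contains at most $R$ points of $Y$.
\item[(c)] Any $y,y'\in Y$ are joined by a sequence in $Y$ with steps of length at most $RL$ and total length at most $d(y,y')+RL$.
\end{enumerate}
\end{Thm}

\begin{proof}
For a ruled action, let $Y$ be the set of stations. We are free to enlarge $R$. Properties (a) and (b) follow from Lemma~\ref{lines}. If $y=nu_a$ and $y'=n'u_{a'}$ with $n\in Y_a$ and $n'\in Y_{a'}$, then by \eqref{main} and \eqref{coarse} they are joined by a chain of length at most
$$\tau(n,n')+2RL\le d(no,n'o)+O(L)\le d(y,y')+O(L).$$

In the remaining cases, we claim that $X$ has a quotient $X/K$, with fibers of bounded size and diameter, that carries a ruled action. In case (i), take $K$ and $N$ from Theorem~\ref{trof}. Quasi-isometric torsion-free nilpotent groups have isomorphic associated graded real Lie algebras, by Pansu's theorem \cite{pansu89}. So $N$ has class at most two, and its action is ruled by Example~\ref{examples}. In case (ii), the group $\Gamma$ is nilpotent, and we let $K$ be its finite torsion subgroup. Then $X/K$ is a Cayley graph of $N=\Gamma/K$, and the generators still have abelian normal closures.

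Let $Y$ be the full preimage of a net in $X/K$. Properties (a) and (b) persist. For (c), join the images of $y$ and $y'$ by a chain in $X/K$. Starting from $y$, lift a geodesic for each step. This gives a sequence in $Y$ with the same step lengths, ending in the fiber of $y'$. One more step of bounded length reaches $y'$.
\end{proof}

\section{Sparse spanners}\label{spanners}

In this section $X$ is vertex-transitive, of valence $\Delta$, with polynomial growth of degree $D$.

\subsection{From nets to spanners}

\begin{prop}[Upper bound]\label{upper}
If $X$ satisfies the conclusion of Theorem~\ref{net}, then $s_X(9RL)=O(L^{-D})$ for integers $L\ge1$.
\end{prop}

\begin{proof}
Enumerate the edges of $X$, and give the $i$th edge the price $2^{-i}$. Distinct finite sets of edges have distinct total prices. Call a geodesic {\em preferred} if it is the cheapest geodesic between its endpoints. Subpaths of preferred geodesics are preferred, so two preferred geodesics that meet do so in a single common subpath.

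Let the {\em core} $H_0$ be the union of $Y$ and the preferred geodesics between points of $Y$ at distance at most $RL$. Call these geodesics {\em links}. A {\em branch vertex} is one whose degree in $H_0$ is at least three. If a branch vertex is not in $Y$, then two links pass through it using different pairs of edges, so it is an endpoint of their common subpath. A link meeting $B(x,L)$ has its ends in $B(x,(R+1)L)$. That ball is covered by $O(1)$ balls of radius $L$, so it contains $O(1)$ points of $Y$. Thus $O(1)$ links meet $B(x,L)$, and $B(x,L)$ contains $O(1)$ branch vertices.

Let each vertex outside the core choose one edge leading closer to the core, and let $H$ consist of $H_0$ and the chosen edges. Any vertex reaches the core in $H$ within $RL$ steps, and then reaches $Y$ within $RL$ more. If $x$ and $x'$ reach $y$ and $y'$ in this way, property (c) gives
$$d_H(x,x')\le4RL+d(y,y')+RL\le d(x,x')+9RL .$$

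Now we add up the degrees in a ball $B=B(x,r)$. The chosen edges contribute at most two for each vertex of $B$ outside the core, and at most one for each vertex at distance $r+1$ from $x$. The core contributes at most two for each of its vertices in $B$, plus $\Delta$ for each branch vertex in $B$. Each of these branch vertices lies in $\beta(L)$ balls of radius $L$ centered in $B(x,r+L)$, so their number is $O(\beta(r+L)/\beta(L))$. Therefore, with $C$ independent of $L$,
\begin{equation}\label{density}
\sum_{v\in B(x,r)}(\deg_Hv-2)\ \le\ CL^{-D}\beta(r+L)+\beta(r+1)-\beta(r)
\end{equation}
for all vertices $x$ and integers $r\ge0$.

Consider the set of all additive $9RL$-spanners that satisfy \eqref{density} for every $x$ and $r$. It is nonempty and $\Aut(X)$-invariant. It is also compact in the product topology, since each of its defining conditions involves finitely many edges. By Theorem~\ref{trof}, $\Aut(X)$ is an extension of a virtually nilpotent group by a compact group, so it is amenable. Hence this set carries an invariant probability measure. Take expectations in \eqref{density}, divide by $\beta(r)$, and apply \eqref{folner}. The result is $\E\deg_H(o)-2\le CL^{-D}$.
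\end{proof}

\subsection{Unavoidable cycles}

The lower bound needs no hypothesis on the nilpotency class.

\begin{lemma}[Cycles at scale $L$]\label{cycles}
If $D\ge2$, there is an integer $C$ such that for every integer $L\ge1$, every additive $L$-spanner $H$ has a cycle in every ball of radius $CL$.
\end{lemma}

\begin{proof}
By transitivity it suffices to consider balls about $o$. Take $K$ and $N$ as in \S\ref{background}. Since $D\ge2$, the group $N$ is not cyclic, so it has a surjection $\phi_0:N\to\Z^2$. Choose representatives $v_1=Ko,v_2,\dots,v_m$ for the $N$-orbits in $X/K$, and put $\phi(x)=\phi_0(n)$ when $Kx=nv_i$. Extending linearly over edges gives a Lipschitz map $\phi:X\to\R^2$.

Choose $a,b\in N$ that map to the standard basis of $\Z^2$. Choose also a nonempty reduced word $U$ in two variables that is a law in $N$; any nontrivial element far enough down the lower central series of the free group will do. For an integer $r\ge1$, the word $U(a^r,b^r)$ traces a loop $\gamma$ of length $O(r)$ in the square grid of mesh $r$. This loop is a nonempty reduced edge path, so it is essential in the grid. The plane punctured at the centers of the grid squares deformation retracts to the grid. So $\gamma$ is essential in the punctured plane, and it stays at distance at least $r/2$ from the punctures.

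Let $n_0=1,n_1,\dots,n_k=1$ be the successive prefixes of $U(a^r,b^r)$, read as a word in $a$ and $b$. Lift the points $n_iv_1$ to vertices $x_0=o,x_1,\dots,x_k$ of $X$ with $d(x_i,x_{i+1})=O(1)$. The last of these lies in the fiber of $o$, and we set $x_{k+1}=o$. Join consecutive vertices by paths in $H$ of length $O(L)$. This produces a closed walk $\omega$ in $H$, within distance $O(r+L)$ of $o$. With suitable parametrizations, $\phi\circ\omega$ is uniformly within $O(L)$ of $\gamma$.

Take $r$ to be a sufficiently large constant multiple of $L$. The straight-line homotopy from $\gamma$ to $\phi\circ\omega$ then avoids the punctures, so $\phi\circ\omega$ is essential. If the image of $\omega$ were a tree, then $\omega$ would contract inside its image, and $\phi\circ\omega$ would contract in the punctured plane. So the image contains a cycle.
\end{proof}

\begin{prop}[Lower bound]\label{lower}
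Let $D\ge2$, and let $H$ be a random additive $L$-spanner, for an integer $L\ge1$, whose expected degree is the same at all vertices. Then $\E\deg_H(o)-2\ge2/\beta(2CL)$, with $C$ as in Lemma~\ref{cycles}.
\end{prop}

\begin{proof}
Let $B=B(o,r)$ with $r$ a large integer. Choose a maximal subset of $B(o,r-CL)$ whose points are more than $2CL$ apart. It has
$$k\ge\beta(r-CL)/\beta(2CL)$$
points. The balls of radius $CL$ about these points are disjoint, so $H$ has $k$ disjoint cycles in $B$.

Collapse the complement of $B$ to one vertex. Then $H$ becomes a connected multigraph on $\beta(r)+1$ vertices. It stays connected when an edge is removed from each of the $k$ cycles, so at least $\beta(r)+k$ edges of $H$ meet $B$. At most $\Delta(\beta(r)-\beta(r-1))$ of them leave $B$. Hence
$$\sum_{v\in B}(\deg_Hv-2)\ \ge\ \frac{2\beta(r-CL)}{\beta(2CL)}-\Delta\bigl(\beta(r)-\beta(r-1)\bigr).$$
Take expectations, divide by $\beta(r)$, and apply \eqref{folner}.
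\end{proof}

\begin{Thm}[Spanner Theorem]\label{spanner}
Let $X$ be a vertex-transitive graph quasi-isometric to a finitely generated nilpotent group of class at most two, or a Cayley graph whose generators have abelian normal closures. If $X$ has growth degree $D\ge2$, then $s_X(L)\asymp L^{-D}$ for $L\ge1$.
\end{Thm}

\begin{proof}
The function $s_X$ is nonincreasing and at most $\Delta$. So Theorem~\ref{net} and Proposition~\ref{upper} give $s_X(L)=O(L^{-D})$. The reverse inequality follows from Proposition~\ref{lower}, since $\beta(2CL)\asymp L^D$.
\end{proof}

\begin{remark}[Low degrees]
A torsion-free nilpotent group of class at least three has $D\ge2\cdot1+2+3=7$. By Theorem~\ref{trof}, the Spanner Theorem therefore applies to every vertex-transitive graph of growth degree $2\le D\le6$. We make no claim about the Engel and Cartan groups, of degrees $7$ and $10$, whose standard generators do not all have abelian normal closures.
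\end{remark}

\section{Bounded difference and volume growth}\label{volume}

We now take $X$ to be a Cayley graph of $N$ itself, and set $L=1$.

\begin{Thm}[Bounded Difference Theorem]\label{bdd}
Let $N$ be a nontrivial torsion-free group with a finite symmetric generating set $S$, each of whose elements has abelian normal closure. Then there are constants $C,V>0$ such that
$$\rho(1,n)\le|n|_S\le\rho(1,n)+C\quad(n\in N),\qquad
\beta(r)=Vr^D+O(r^{D-1}).$$
\end{Thm}

\begin{proof}
The action of $N$ on its Cayley graph is ruled. The inequality $\rho(1,n)\le|n|_S$ is Lemma~\ref{spelling}. When $L=1$, the station $\sigma(n)$ is at bounded distance from $n$, and a chain is at least as long as the distance between its ends. So \eqref{main} gives
$$|n|_S\le\tau(1,n)+O(1)\le\rho(1,n)+O(1).$$

For the volume estimate, identify $G$ with $\g=\R^h$ using an adapted basis, and normalize Lebesgue measure so that $N$ has covolume one. Let $\Omega$ be a bounded fundamental domain. By the first part, the set $B(1,r)\Omega$, which has volume $\beta(r)$, lies between $\rho$-balls of radii $r-O(1)$ and $r+O(1)$. It therefore suffices to prove the estimate for the volume of the $\rho$-ball $B_\rho(r)$ about $1$.

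Let $\delta_\epsilon$ be the linear map that multiplies $e_i$ by $\epsilon^{\nu_i}$, so that $\det\delta_\epsilon=\epsilon^D$. For each $M$-tuple of letters, consider
$$\Phi(t,\epsilon)=\delta_\epsilon\log\bigl(a_1^{t_1/\epsilon}\cdots a_M^{t_M/\epsilon}\bigr),
\qquad t_i\ge0,\quad\sum t_i\le1 .$$
The terms of degree $j$ in the Baker--Campbell--Hausdorff formula lie in $\g^{(j)}$. Hence $\Phi$ is a polynomial in $t$ and $\epsilon$. For $0\le\epsilon\le1$, let $P_\epsilon$ be the union of the images of the finitely many maps $\Phi(\cdot,\epsilon)$. By Lemma~\ref{polygon}, we have $P_{1/r}=\delta_{1/r}B_\rho(r)$ for $r\ge1$. The sets $P_\epsilon$ form a uniformly bounded semialgebraic family, and the Euclidean Hausdorff distance from $P_\epsilon$ to $P_0$ is $O(\epsilon)$.

We claim that, uniformly in $\epsilon,\eta\in[0,1]$,
$$\vol\bigl(P_\epsilon+[-\eta,\eta]^h\bigr)\le\vol(P_\epsilon)+O(\eta).$$
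To see this, thicken $P_\epsilon$ in one coordinate at a time. All the intermediate sets belong to a bounded semialgebraic family. They therefore meet each line parallel to an axis in a uniformly bounded number of intervals \cite{bcr}. By Fubini's theorem, each of the $h$ thickenings adds volume $O(\eta)$.

Applying the claim to both $P_\epsilon$ and $P_0$ gives $\vol(P_\epsilon)=\vol(P_0)+O(\epsilon)$. Thus $\vol B_\rho(r)=Vr^D+O(r^{D-1})$ with $V=\vol(P_0)$, and $V>0$ by Theorem~\ref{guiv}.
\end{proof}

\begin{example}[Unitriangular groups]
Give $\UT_n(\Z)$, $n\ge3$, its standard generators, the elementary matrices on the superdiagonal. Then $\rho$ is the Carnot--Carath\'eodory metric on $\UT_n(\R)$ induced by the $\ell^1$ norm on the superdiagonal, which is Pansu's limit metric. So the word metric is at bounded distance from its limit metric for every $n$; the case $n=3$ is contained in Krat's theorem. With $D=(n^3-n)/6$, balls have cardinality $Vr^D+O(r^{D-1})$, and the optimal excess of an additive $L$-spanner has order $L^{-D}$.
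\end{example}

\end{document}
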